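\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sm}{\setminus}
\newcommand{\isom}{\cong}
\newcommand{\Aut}{\textnormal{Aut}}
\newcommand{\Af}{\mathbb A}

\begin{document}

\title{Six vertices suffice for finite connected-homogeneous digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a finite digraph is connected-homogeneous as soon as all isomorphisms between connected induced subdigraphs on at most six vertices extend to automorphisms, and that six cannot be replaced by five.
For locally finite digraphs with one end no number of vertices suffices, but six do if the vertex stabilizers are finite or if isomorphisms between induced paths extend.
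In all these cases we list the digraphs.
\end{abstract}

\section{Introduction}

A digraph is {\em connected-homogeneous}, or {\em C-homogeneous}, if each isomorphism between two of its finite connected induced subdigraphs is the restriction of an automorphism.
The locally finite undirected graphs with this property were determined by Gardiner~\cite{Gardiner} and Enomoto~\cite{Enomoto}.
Digraphs with more than one end were treated in~\cite{GM,HH}.
Hamann~\cite{Ham} classified the locally finite C-homogeneous digraphs with at most one end, building on Lachlan's list of the finite homogeneous digraphs~\cite{Lachlan}, and he later extended this to all countable digraphs~\cite{HamCount}.
These proofs use subdigraphs of unbounded size.

We ask how much of the hypothesis is needed.
Call a graph or digraph {\em $k$-CH} if all isomorphisms between connected induced substructures on at most $k$ vertices extend to automorphisms.
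Without the word `connected', Cameron~\cite{Cam80} showed that five vertices force a finite graph to be homogeneous.
Devillers, Fawcett, Praeger and Zhou~\cite{DFPZ} proved that finite $7$-CH graphs are C-homogeneous, apart from one class of graphs that they left open.
For large girth they rely on Weiss's theorem~\cite{Weiss} that finite graphs of valency at least three are never $8$-arc-transitive.
That theorem fails for digraphs, which can be $s$-arc-transitive for any~$s$, see~\cite{Praeger}, and we know of no earlier bound on $k$ for digraphs.

We prove that every finite $6$-CH digraph is C-homogeneous, and that infinitely many finite $5$-CH digraphs are not (Proposition~\ref{prop_Five}).
For locally finite digraphs with one end the corresponding statement is false for every~$k$ (Proposition~\ref{prop_OneEnd}).
It becomes true, again with $k=6$, if we add either that vertex stabilizers are finite or that isomorphisms between induced paths extend.
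Thus our main result, Theorem~\ref{thm_Main}, yields the classification of~\cite{Ham} in its whole range from a weaker hypothesis.
It also corrects the description of one family in that classification, the quotients of the digraph $T(2)$; see Remark~\ref{rem_Quotients}.

We divide the cases as in~\cite{Ham}, according to whether out-neighborhoods contain edges (Section~\ref{sec_NonInd}) or not (Section~\ref{sec_Ind}).
What remains are digraphs with few short cycles, which we exclude in Section~\ref{sec_Sparse}.
There we follow stabilizers along a directed line, an idea that goes back to Tutte~\cite{Tutte}, and find an invariant affine plane on the directed paths of length two that end at a vertex.
The plane takes the place of the commutator calculations of Glauberman~\cite{Glauberman} and of Maru\v{s}i\v{c} and Nedela~\cite{MN}, which suggested the argument but need prime out-degree.
The classification of finite simple groups enters only through Theorem~\ref{thm_CFSG}.

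\section{Preliminaries}

\subsection{Definitions}

The edge relation of a {\em digraph} $D$ is asymmetric, and we write $x\to y$ if $xy$ is an edge.
The sets of successors, predecessors and neighbors of $x$ are $N^+(x)$, $N^-(x)$ and $N(x)$.
In a vertex-transitive digraph the first two have sizes $d^+$ and~$d^-$.
Paths, cycles, distances, connectedness and ends refer to the underlying graph.
An {\em $r$-arc} is a sequence $x_0\to x_1\to\dots\to x_r$ of not necessarily distinct vertices.
Two vertices are {\em twins} if they have the same successors and the same predecessors.
The word `dually' refers to reversing all edges.

A triangle is either directed or {\em transitive}.
A $4$-cycle has one of four orientations.
It is {\em directed}, or {\em alternating} (it contains no $2$-arc), or a {\em diamond} (two $2$-arcs with the same first and the same last vertex), or a {\em shortcut} (a $3$-arc and an edge from its first to its last vertex).

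We write $C_m$ for the directed cycle of length $m\geq3$ and $C_\infty$ for the directed double ray.
The digraph $D[\bar K_n]$ arises from $D$ by replacing each vertex by $n$ twins.
The digraph $Y_k$ has vertex set $\mathbb Z_3\times\{1,\dots,k\}$ and edges $(i,a)\to(i+1,b)$ for $a\neq b$.
Finally, $H$ is Lachlan's homogeneous digraph on eight vertices~\cite{Lachlan}.
Its vertices are the non-zero vectors of $\mathbb F_3^2$, and $u\to v$ if $\det(u,v)=1$.

Throughout, $G=\Aut(D)$, and subscripts denote pointwise stabilizers.

\subsection{Group action}

We often use that a group which is transitive on two finite sets of coprime sizes is transitive on their product.

An action on a set of size $e\geq2$ is {\em large} if it is $\min(e,4)$-transitive.

\begin{thm}[{see \cite[Theorem~4.11]{Cam99}}]\label{thm_CFSG}
A large permutation group of degree $e$ is $S_e$, or $A_e$ with $e\geq6$, or a Mathieu group $M_e$ with $e\in\{11,12,23,24\}$.\qed
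\end{thm}

We need some standard properties of these groups.
A large group is neither a proper quotient nor a subgroup of index $e$ of a large group of the same degree~$e$.
Two faithful large actions of the same degree of one group are equivalent, except that $A_6$, $S_6$ and $M_{12}$ have two inequivalent ones, and then a point stabilizer of each is transitive in the other.
For $e\geq5$ the socle is non-abelian simple of index at most~$2$.
It is primitive and not regular, and it has at most two conjugacy classes of subgroups of index~$e$.

Two large actions of a group on sets of equal size are {\em linked} if they have the same kernel, and {\em independent} otherwise.

\begin{lem}\label{lem_Linked}
Let $\Gamma$ act largely on sets $A$ and $B$ of size $e$, and let $a\in A$.
\begin{enumerate}[{\em (a)}]
\item If the actions are independent, then the kernel of each is transitive on the other set, and $\Gamma_a$ induces the same group on $B$ as $\Gamma$ does.
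\item If they are linked, then $\Gamma_a$ is not large on $B$. Moreover they are equivalent, unless $e\in\{6,12\}$ and $\Gamma$ is transitive on $A\times B$.
\item Among three pairwise linked actions, two are equivalent.
\end{enumerate}
\end{lem}

\begin{proof}
In (a) neither kernel contains the other, and non-trivial normal subgroups of primitive groups are transitive.
If $K$ is the kernel on $B$, we thus have $\Gamma=\Gamma_aK$.
Parts (b) and (c) restate the properties above.
\end{proof}

A {\em translation} of an affine plane is the identity or a collineation that fixes every parallel class and no point.
The translations form a group.
The lines fixed by a non-trivial translation form one parallel class, its {\em direction}.

\begin{lem}\label{lem_Translation}
Let $\Gamma$ be a group of collineations of an affine plane of order $e$ that fixes one parallel class $\mathcal C$ and is transitive on the other~$e$.
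Then every non-trivial normal subgroup $N$ of $\Gamma$ that consists of translations contains one with direction~$\mathcal C$.
\end{lem}

\begin{proof}
Otherwise $N$ is semiregular on the $e$ lines of $\mathcal C$, so $|N|\leq e$.
But $N$ has non-trivial elements in $e$ different directions.
\end{proof}

\subsection{Quotients of $T(2)$}

Let $\Gamma$ be a group generated by an element $a$ of order $2$ and an element $b$ of order~$3$.
The digraph $L(\Gamma,a,b)$ has the cosets $\langle a\rangle g$ as vertices and the edges $\langle a\rangle g\to\langle a\rangle bg$ for $g\in\Gamma$.
For the free product $\langle a\rangle*\langle b\rangle$ this is the tree of directed triangles $T(2)$ of~\cite{GM,Ham}.
In general it is the quotient of $T(2)$ by the orbits of a normal subgroup of that free product.

\begin{lem}\label{lem_L}
For a connected digraph $D$ the following are equivalent.
\begin{enumerate}[{\em (i)}]
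\item $D$ is $2$-CH, $d^+=d^-=2$, and each edge lies in exactly one triangle, which is directed.
\item $D\isom L(\Gamma,a,b)$ with $|\Gamma|>12$.
\end{enumerate}
Such a digraph is C-homogeneous, and its vertex stabilizers have order~$2$.
\end{lem}

\begin{proof}
Assume (i).
If $u$ and $v$ are adjacent, then any further neighbor $w$ of $v$ is determined by the direction of the edge between $v$ and $w$ and by whether $w$ is adjacent to~$u$.
Hence an isomorphism between connected induced subdigraphs is determined by its effect on one edge.
So $D$ is C-homogeneous and $G$ is regular on the edges.
Let $G_x=\langle a\rangle$, and let $b$ rotate a triangle at $x$ so that $x\to x^b$.
Then $G=\langle a,b\rangle$ by connectedness, and $D\isom L(G,a,b)$.
A triangle has six further neighbors, so $|G|\geq18$.

Assume (ii).
Consider the connected cubic multigraph on the cosets $\langle b\rangle g$ in which the edge $\langle a\rangle g$ joins $\langle b\rangle g$ to $\langle b\rangle ag$.
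It has no loops, and vertex stabilizers rotate the three incident edges.
So parallel edges or a triangle would force it to have at most four vertices, contrary to $|\Gamma|>12$.
Now $D$ is its line graph with the three edges at each vertex forming a directed triangle, and $\Gamma$ is transitive on the edges of~$D$.
This gives~(i).
\end{proof}

\section{The non-independent case}\label{sec_NonInd}

An out-neighborhood contains an edge precisely if there is a transitive triangle.
We cannot apply Lachlan's theorem to out-neighborhoods, since we do not know that they are homogeneous.
We use an eigenvalue argument instead.

\begin{lem}\label{lem_Eigen}
Let $D$ be a locally finite $3$-CH digraph that contains a transitive triangle, and let $x$ be a vertex.
Then $N^+(x)\isom T[\bar K_n]$ for a tournament $T$ and some $n\geq1$.
Moreover, every $z\in N^-(x)$ has a successor, a predecessor and a non-neighbor in $N^+(x)$.
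\end{lem}

\begin{proof}
Let $P=N^+(x)$ and let $A$ be its adjacency matrix.
As $G_x$ is transitive on $P$, all in- and out-degrees in $P$ equal some $a\geq1$.
The centralizer algebra of $G_x$ on $\mathbb C^P$ is spanned by $I$, $A$, $A^T$ and the non-adjacency matrix~$A_0$.
It has dimension at most $4$ and a one-dimensional summand, so it is commutative and $\mathbb C^P$ is multiplicity-free.
Since $A\neq A^T$, some eigenvalue $\theta$ of $A$ is not real.
Hence
$$\mathbb C^P=\langle\mathbf 1\rangle\oplus U\oplus\bar U\oplus W,$$
where $U$ and $\bar U$ are irreducible and $A$ acts on them as $\theta$ and $\bar\theta$.
Either $P$ is a tournament and $W=0$, or $W$ is irreducible and $A$ acts on it as a real number~$\tau$.
In the second case $\theta+\bar\theta\neq2\tau$, because $A+A^T$ is not a linear combination of $I$ and the all-one matrix.

For $S\subseteq P$ with $|S|=a$, let $\chi'$ and $\chi''$ be the components of its characteristic vector $\chi$ in $U\oplus\bar U$ and in~$W$.
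Then $\|\chi'\|^2+\|\chi''\|^2=a-a^2/|P|$, and twice the number of edges in $S$ is
$$\chi^T(A+A^T)\chi=2a^3/|P|+(\theta+\bar\theta)\|\chi'\|^2+2\tau\|\chi''\|^2 .$$
So the number of edges in $S$ determines $\|\chi'\|$ and $\|\chi''\|$.

For an edge $uv$ put $S(u,v)=N^+(u)\cap N^+(v)$.
All these sets induce isomorphic digraphs on $a$ vertices.
For $y\in P$ the characteristic vector of $S(x,y)$ is $A^T\delta_y$, and the unit vector $\delta_y$ has a non-zero component in each constituent.
Hence $\chi'\neq0$ for $S(x,y)$, and therefore also for every $S(z,x)$ with $z\in N^-(x)$.
The characteristic vectors of the sets $S(z,x)$ thus span a submodule that contains $\mathbf 1$, $U$ and~$\bar U$.
This submodule is an image of $\mathbb C^{N^-(x)}$, so its number of constituents is at most the number of orbits of $G_x$ on $N^-(x)\times P$.
There is one such orbit for each of the three possible relations between two vertices that occurs.
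So all three occur, and $\chi''=0$ for $S(z,x)$.

Consequently $\chi''=0$ for $S(x,y)$, that is, $W=0$ or $\tau=0$.
If $W=0$ we are done.
Otherwise write $AA^T=A^TA=aI+\alpha(A+A^T)+\beta A_0$.
On $W$ this reads $0=a-\beta$.
So non-adjacent vertices of $P$ are twins in $P$, and $P\isom T[\bar K_n]$.
\end{proof}

\begin{lem}\label{lem_H}
A connected locally finite $4$-CH digraph $D$ that contains a transitive triangle is isomorphic to $H[\bar K_n]$ for some $n\geq1$.
\end{lem}

\begin{proof}
The tournament $T$ of Lemma~\ref{lem_Eigen} is $3$-CH and has an edge.
By the last assertion of that lemma, applied to $T$, it has no transitive triangle.
So $T\isom C_3$.
Thus $N^+(x)$ consists of classes $P_0\to P_1\to P_2\to P_0$ of size~$n$.
Dually $N^-(x)\isom C_3[\bar K_{n'}]$.
For an edge $xy$, counting $N^+(x)\cap N^-(y)$ inside $N^+(x)$ and inside $N^-(y)$ gives $n=n'$.

Let $z\in N^-(x)$.
The set $S(z,x)$ consists of $n$ pairwise non-adjacent vertices, so it is a class~$P_i$.
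Then $G_{zx}$ preserves each class.
As it has three orbits on $N^+(x)$, these orbits are the classes.
For $y\in P_i$ the edge $zx$ lies in a directed triangle $z\to x\to w\to z$ inside $N^-(y)$, and $w\in P_{i-1}$.
Hence
\begin{equation}\label{eq_Classes}
P_{i-1}\to z\to P_i,\quad\text{and $z$ has no neighbor in $P_{i+1}$.}
\end{equation}
In particular every edge lies in exactly $n$ directed triangles.
So $N^-(y)$ is the set of all vertices that form a directed triangle with one of the edges $zx$, $xw$, $wz$.
This set is the same for all $y\in P_i$.
Thus non-adjacent vertices with a common predecessor have the same predecessors.
Together with the dual statement, this shows that each $P_i$ is a twin class of~$D$.
So $D\isom D_0[\bar K_n]$, where $D_0$ satisfies all the above with $n=1$.

In $D_0$ write $P_i=\{y_i\}$, and let $z_i$ be the vertex of $N^-(x)$ with $z_i\to y_i$.
By~\eqref{eq_Classes}, the directed triangle $N^+(y_i)$ consists of $z_{i+1}\to y_{i+1}$ and a vertex $x_i\notin N(x)\cup\{x\}$.
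As $y_{i+1}\to x_i$, we have $x_i=x_{i+1}$.
So there is a single vertex $x^*$ with $y_i\to x^*\to z_i$ for all~$i$.
The third vertex of the directed triangle $N^+(z_i)\supseteq\{x,y_i\}$ lies in $N^+(y_i)\cap N^-(x)$, so it is~$z_{i+1}$.
These eight vertices now have in- and out-degree~$3$, which determines~$D_0$.
Since $H$ satisfies the hypotheses with $n=1$, we get $D_0\isom H$.
\end{proof}

\section{The independent case}\label{sec_Ind}

In this section $D$ is a connected locally finite $6$-CH digraph without transitive triangles.
Then $G_x$ is $\min(d^+,5)$-transitive on $N^+(x)$, and dually on $N^-(x)$.
Let $\lambda$ be the number of triangles that contain a given edge.
If $\lambda>0$, counting the edges from $N^+(x)$ to $N^-(x)$ shows that $d^+=d^-$, and we call this number~$d$.

We say that $D$ is {\em sparse} if all its $4$-cycles are alternating and either $\lambda=0$ and $d^+,d^-\geq2$, or $\lambda=1$ and $d\geq3$.
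Our aim is to identify $D$ when it is not sparse.

\begin{lem}\label{lem_Twins}
If $D$ has an edge and $N^+(x)=N^-(z)$ for every $2$-arc $xyz$, then $D\isom C_m[\bar K_n]$ with $3\leq m\leq\infty$.
\end{lem}

\begin{proof}
Every out-neighborhood is a twin class.
The digraph on the twin classes is connected and has in- and out-degree~$1$.
\end{proof}

\begin{lem}\label{lem_Vee}
Suppose that $D$ has no diamond and no shortcut.
Let $q\to p\to x\leftarrow p'\leftarrow q'$ with $p\neq p'$ and $q,q'\notin N(x)$.
Then $qpxp'q'$ is an induced path.
\end{lem}

\begin{proof}
Put $Q=N^-(p)\sm N(x)$ and $Q'=N^-(p')\sm N(x)$.
An edge between $p'$ and $Q$, or between $p$ and $Q'$, would create a diamond or a shortcut.
So $Q\cap Q'=\emptyset$, and $G_{pxp'}$ is transitive on $Q$ and on~$Q'$.
Suppose that there is an edge between $Q$ and~$Q'$.
Some element of $G_x$ exchanges $p$ and $p'$, so there are such edges in both directions.
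Hence every vertex of either set has a successor in the other.
This yields a $2$-arc $q_1q_2q_3$ with $q_1,q_3\in Q$, which forms a shortcut with~$p$.
\end{proof}

\begin{lem}\label{lem_NoTriangle}
If $\lambda=0$, then $D$ is a tree, or $D\isom C_m[\bar K_n]$ with $m\leq\infty$, or $D$ is sparse.
\end{lem}

\begin{proof}
If $d^+\leq1$ or $d^-\leq1$, then all cycles are directed and $D$ is a tree or a directed cycle.
So let $d^+,d^-\geq2$.
For an edge $xy$, the group $G_{xy}$ is transitive on $N^+(y)$ and on $N^+(x)\sm\{y\}$, hence on their product.

If $D$ has a diamond, it follows that $N^+(x)\subseteq N^-(z)$ for every $2$-arc $xyz$.
Dually we get the reverse inclusion, and Lemma~\ref{lem_Twins} applies.
So we assume that there is no diamond.
If $xyzy'$ is a shortcut, then $N^+(y)\cup\{x\}\subseteq N^-(y')$ and so $d^->d^+$.
Dually $d^+>d^-$.
Hence there is no shortcut.

Suppose that there is a directed $4$-cycle.
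Then every $2$-arc lies in one, and in only one because there is no diamond.
For each edge $px$ these cycles give a $G_{px}$-equivariant bijection $N^-(p)\to N^+(x)$.
So for distinct $p,p'\in N^-(x)$ the group $G_{pxp'}$ preserves a bijection $N^-(p)\to N^-(p')$.
But it is transitive on $N^-(p)\times N^-(p')$ by Lemma~\ref{lem_Vee}.
Thus $D$ is sparse.
\end{proof}

\begin{lem}\label{lem_Lambda}
If $\lambda>0$, then $\lambda\in\{1,d-1,d\}$. If $\lambda=d$, then $D\isom C_3[\bar K_d]$.
\end{lem}

\begin{proof}
If $G_x$ is transitive on $N^+(x)\times N^-(x)$, then $\lambda=d$.
Otherwise its two actions are equivalent by Lemma~\ref{lem_Linked}, and $2$-transitivity gives $\lambda\in\{1,d-1\}$.
The second assertion follows from Lemma~\ref{lem_Twins}.
\end{proof}

\begin{lem}\label{lem_Y}
If $\lambda=d-1\geq2$, then $D\isom Y_{d+1}$.
\end{lem}

\begin{proof}
For each edge $xy$, exactly one successor $\sigma(xy)$ of $y$ is not adjacent to $x$, and $x\mapsto\sigma(xy)$ is a bijection $N^-(y)\to N^+(y)$.
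In a shortcut $xyut$ we would have $u=\sigma(xy)$ and $t=\sigma(yu)$.
Then $G_{xy}$ would fix $t$, although it is transitive on the $d-1\geq2$ vertices of $N^+(x)\sm\{y\}$.
So there is no shortcut.

Let $\mu$ be the number of common successors of two vertices that have one.
Counting the alternating $4$-cycles through an edge shows that $\mu$ is also the number of common predecessors of two vertices that have one.

\begin{clm}\label{clm_Mu}
We have $\mu=d-1$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm_Mu}]
Let $x\to y\leftarrow z$ with $x\neq z$.
Then $\sigma(xy)\to z$, so $G_{xyz}$ fixes the vertex $t_0=\sigma(\sigma(xy)z)$ of $N^+(z)\sm\{y\}$.
No vertex of this set precedes $x$, as there is no shortcut.
So two of its vertices lie in the same $G_{xyz}$-orbit if both or neither are successors of~$x$.
As $\{t_0\}$ is an orbit, $\mu\in\{2,d-1\}$.

Suppose that $\mu=2$ and $d\geq4$.
For distinct $y,y'\in N^+(z)$ let $[y,y']$ be their common predecessor other than~$z$.
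This vertex determines $\{y,y'\}$.
Choose distinct $y,t,c,c'\in N^+(z)$ and put $x=[y,c]$, $u=[t,c]$ and $u'=[t,c']$.
By $4$-transitivity, $G_z$ has elements that exchange $x$ with $u$ and with~$u'$.
So $x$ is adjacent to neither.
As there is no shortcut, both $xyztu$ and $xyztu'$ are induced paths, and they have the same orientation.
Hence some element of $G_{xyzt}$ maps $u$ to~$u'$.
But $G_{xyzt}$ fixes $c$ and therefore~$u$.
\end{proof}

Fix $x$.
Exactly $d(d-1)/\mu=d$ other vertices share a successor with~$x$.
Each of them misses one vertex of $N^+(x)$, and each vertex of $N^+(x)$ is missed once.
So any two of them have $d-2\geq1$ common successors in $N^+(x)$, and hence the same successor outside $N^+(x)$.
Therefore having a common successor is an equivalence relation.
Its classes have $d+1$ pairwise non-adjacent vertices.
The successors of a class form a set of size $d+1$, to which the class sends all edges except a perfect matching.
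Any two vertices of this set lie in some $N^+(v)$ and have $d-2$ common successors in $N^-(v)$, so the set is again a class.
As $D$ is connected and has a triangle, there are exactly three classes $V_0\to V_1\to V_2\to V_0$.

Let $x\in V_0$, let $c$ be its non-neighbor in $V_2$, and let $y$ be the non-neighbor of $c$ in~$V_1$.
Then $N^+(y)=N^-(x)$.
Since $\lambda<d$, the vertex $y$ is not adjacent to~$x$.
So the three missing matchings form disjoint triangles, and $D\isom Y_{d+1}$.
\end{proof}

If $\lambda=1$, each vertex lies in $d$ triangles.
For a vertex $v$ of a triangle $t$, let $\Lambda(v,t)$ be the set of the other $d-1$ triangles at~$v$.
For $d\geq3$ the pointwise stabilizer $G_t$, which is the stabilizer of any edge of $t$, is large on $\Lambda(v,t)$.

\begin{lem}\label{lem_LambdaOne}
If $\lambda=1$ and $d\geq3$, then $D$ is sparse.
Moreover, for distinct vertices $u,v$ of a triangle $t$, the actions of $G_t$ on $\Lambda(u,t)$ and $\Lambda(v,t)$ are independent.
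\end{lem}

\begin{proof}
Suppose that the two actions are linked.
Some automorphism rotates~$t$.
So all three actions are linked, and then by Lemma~\ref{lem_Linked}(c) all three are equivalent.
Index $\Lambda(u,t)$ and $\Lambda(v,t)$ equivariantly by the same set.
Let $u_i^+$ and $u_i^-$ be the successor and the predecessor of $u$ in the $i$th triangle, and define $v_j^\pm$ likewise.

For fixed signs $\varepsilon,\delta$, the paths $u_i^\varepsilon uvv_j^\delta$ with $i=j$ and those with $i\neq j$ form two different $G_t$-orbits.
As $D$ is $4$-CH, the end vertices are adjacent in at least one of them.
On the other hand $\lambda=1$ implies that $u_i^\varepsilon$ is not adjacent to both $v_j^+$ and $v_j^-$, and that $v_j^\delta$ is not adjacent to both $u_i^+$ and~$u_i^-$.
Hence there is a sign $\delta(\varepsilon)$ such that the neighbors of $u_i^\varepsilon$ among the $v_j^\pm$ are exactly $v_i^{\delta(\varepsilon)}$ and the $v_j^{-\delta(\varepsilon)}$ with $j\neq i$.
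Moreover $\delta(+)\neq\delta(-)$.
This holds for either direction of the edge between $u$ and~$v$.

Choose $\varepsilon$ with $\delta(\varepsilon)=+$, and let $u\to v$ and $w=u_i^\varepsilon$.
Then $w$ is not adjacent to $v$ and has exactly one neighbor $q$ in $N^+(v)$.
Apply the previous paragraph with $q$ in place of~$u$.
As $d-1\geq2$, it gives a second neighbor of $w$ in $N^+(v)$, a contradiction.
So the actions are independent.

Now let $wuvq$ be a $4$-cycle and let $t$ be the triangle that contains $u$ and~$v$.
The cycle is induced since $\lambda=1$.
Say $q\in N^\delta(v)$.
By independence, $w$ is adjacent to all $d-1$ vertices of $N^\delta(v)\sm t$.
Two of them form a $4$-cycle with $v$ and~$w$.
The same argument for this cycle shows that $w$ is also adjacent to the vertex of $N^\delta(v)\cap t$.
That vertex must be $u$, because $\lambda=1$.
So $uvq$ is not a $2$-arc in either direction.
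As $v$ was any vertex of the cycle, the cycle is alternating.
\end{proof}

\section{The sparse case}\label{sec_Sparse}

Sparse digraphs exist; regular trees are examples.
We show that they have infinite vertex stabilizers, and that in the one-ended ones some isomorphism between induced paths does not extend.

For a vertex $u$ of a digraph let $\Omega(u)$ be the set of $2$-arcs that end at~$u$.
The {\em column} of $w\in N^-(u)$ consists of those with middle vertex~$w$.
We identify it with $N^-(w)$.

\begin{prop}\label{prop_Plane}
Let a group $\Gamma$ act vertex-transitively, with finite vertex stabilizers, on a digraph whose in- and out-degrees all equal $e\geq2$.
Suppose that
\begin{enumerate}[{\em (i)}]
\item the actions of $\Gamma_u$ on $N^-(u)$ and $N^+(u)$ are large and independent, and
\item $\Gamma_u$ is transitive on the ordered pairs of elements of $\Omega(u)$ that lie in distinct columns.
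\end{enumerate}
Then $e\leq4$, and $\Omega(u)$ is the point set of a $\Gamma_u$-invariant affine plane of order~$e$.
The columns form one parallel class.
The other parallel classes, called {\em slopes}, correspond equivariantly to the vertices of $N^+(u)$.
The kernel of $\Gamma_u$ on the slopes is transitive on the points, and the stabilizer of a column induces $S_e$ on it.
\end{prop}

\begin{proof}
For an arc $\alpha$ let $N^-(\alpha)$ be the in-neighborhood of its first vertex and $N^+(\alpha)$ the out-neighborhood of its last.
Call $\alpha$ {\em free} if the actions of $\Gamma_\alpha$ on these two sets are large and independent.
By (i) the $0$-arcs are free.
Suppose that $\Gamma$ is transitive on the $r$-arcs and that these are free.
By Lemma~\ref{lem_Linked}(a), $\Gamma$ is then transitive on the $(r+2)$-arcs, and the stabilizer of an $(r+1)$-arc is large at both ends.
As $\Gamma_u$ is finite, there is a least $n\geq1$ such that the $n$-arcs are not free.
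So $\Gamma$ is transitive on the $(n+1)$-arcs, and for every $n$-arc $\beta$ the actions of $\Gamma_\beta$ on $N^-(\beta)$ and $N^+(\beta)$ are large and linked.

\begin{clm}\label{clm_Small}
We have $e\leq4$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm_Small}]
Suppose that $e\geq5$.
Let $L$ be the group that $\Gamma_u$ induces on $N^-(u)$, and let $C$ be the kernel of this action.
For $w\in N^-(u)$, the group $\Gamma_{wu}$ induces a copy of $L$ on the column of $w$, by Lemma~\ref{lem_Linked}(a).
Since $|\Gamma_{wu}:C|<|L|$, the group $C$ acts non-trivially on this column.
So its derived subgroup $C'$ induces the simple socle $T_w$ on it.

A subdirect product of non-abelian simple groups is a direct product of diagonal subgroups~\cite[p.~328]{Scott}.
As $\Gamma_u$ is primitive on the columns, $C'$ induces on $\Omega(u)$ either $M=\prod_wT_w$ or a single diagonal subgroup of~$M$.
In the second case it acts equivalently on some two columns.
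The equivariant bijection between them is unique, since $T_w$ is primitive and not regular.
So it is preserved by the stabilizer of these two columns, contrary to~(ii).
Hence $C'$ induces~$M$.

Let $\alpha$ be an arc of length less than $n$ that starts at $u$, and suppose that the group induced by $\Gamma_\alpha$ on $\Omega(u)$ contains~$M$.
As $\Gamma_\alpha$ is transitive on the columns, $M$ is a minimal normal subgroup of that group.
The kernel of $\Gamma_\alpha$ on $N^+(\alpha)$ has index at most $e!<|M|$.
So the group it induces meets $M$ non-trivially and therefore contains~$M$.
By induction, the group induced by $\Gamma_\gamma$ contains $M$ for every $(n-1)$-arc $\gamma$ that starts at~$u$.

Thus some element of $\Gamma_\gamma$ fixes all columns, and is trivial on the column of $w$ but not on that of another vertex~$w'$.
Since the actions at the two ends of the $n$-arc $w\gamma$ are linked, it is trivial on $N^+(\gamma)$.
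Using $w'\gamma$ in the same way, it is trivial on $N^-(w')$, a contradiction.
\end{proof}

From now on large actions induce $S_e$ and linked actions are equivalent.
Choose a $\Gamma_\beta$-equivariant bijection $\varphi_\beta\colon N^-(\beta)\to N^+(\beta)$ for one $n$-arc $\beta$, and transport it by $\Gamma$ to all $n$-arcs.
Applying these bijections repeatedly, we see:
\begin{equation}\label{eq_Extend}
\begin{minipage}{0.85\textwidth}
\em An element of $\Gamma$ that fixes an $(n+1)$-arc fixes arbitrarily long extensions of it in both directions.
\end{minipage}
\end{equation}

Every $(n-1)$-arc $\gamma$ that starts at $u$ defines a partition $\Pi(\gamma)$ of $\Omega(u)$ into the $e$ {\em lines}
$$\{twu\in\Omega(u)\mid\varphi_{w\gamma}(t)=b\},\qquad b\in N^+(\gamma).$$
Each line meets each column once.
By (ii), $\Pi(\gamma)$ is not determined by $u$ alone.
Let $r\geq0$ be least such that $\Pi(\gamma)$ depends only on the initial $(r+1)$-arc of~$\gamma$.
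Then $r\leq n-2$.
For an $r$-arc $\alpha$ that starts at $u$, we obtain partitions $\Pi(\alpha b)$ for $b\in N^+(\alpha)$, which are not all equal.
We say that the lines of $\Pi(\alpha b)$ have {\em slope}~$b$.

\begin{clm}\label{clm_Plane}
These lines and the columns form an affine plane $\Af(\alpha)$ on $\Omega(u)$.
The kernel of $\Gamma_\alpha$ on the slopes is transitive on the points.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm_Plane}]
The arcs $\alpha$ and $w\alpha$, for $w\in N^-(u)$, are free.
So the kernel on the slopes is transitive on the columns, and its stabilizer of a column is transitive on that column.
This proves the second assertion.
It follows that the stabilizer in $\Gamma_\alpha$ of a point $p$ induces $S_e$ on the slopes.
By coprimality it is also transitive on the $e-1$ columns not containing~$p$.
Hence any two of the $e$ lines through $p$ share the same number $\nu$ of further points, and in each other column exactly
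$$c=\binom e2\nu\Big/(e-1)=e\nu/2$$
pairs of them meet.
As the partitions are not all equal, $\nu<e-1$.
If $\nu=0$, we have an affine plane.
Otherwise $e=4$, because $c$ is an integer.
Four lines cannot have exactly four pairs meeting in one column, so $\nu=1$ and $c=2$.

Then the lines through $p$ meet every other column in two points, two lines in each.
So in the $4$-regular incidence graph of points and non-column lines, any two vertices have $0$ or $2$ common neighbors.
A connected $k$-regular graph with this property has at most $2^k$ vertices~\cite{Mulder}, see also~\cite[Section~1.13]{BCN}.
Thus each component has at most eight points, and it has at least two in each column.
So the components divide the column of $w$ into two pairs.
This is impossible, since $\Gamma_{w\alpha}$ induces $S_4$ on that column.
\end{proof}

It remains to show that $r=0$.
Suppose that $r\geq1$.
Take an $(n-1)$-arc $\gamma=u_{r-n}\dots u_{r-1}$.
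It contains $u_{-2}u_{-1}u_0$, because $1\leq r\leq n-2$.
Choose $w\in N^-(u_0)\sm\{u_{-1}\}$ and $u_r\in N^+(\gamma)$.
We compare the two planes
$$\Af=\Af(u_0\dots u_r)\ \text{ on }\Omega(u_0)\qquad\text{and}\qquad\Af'=\Af(wu_0\dots u_{r-1})\ \text{ on }\Omega(w).$$
The columns of $\Af'$ are indexed by $N^-(w)$ and its slopes by $N^+(\gamma)$.
The group $Y=\Gamma_\gamma\cap\Gamma_w$ acts on~$\Af'$.

\begin{clm}\label{clm_Vertical}
Some $y\in Y$ fixes all columns and all slopes of $\Af'$ but no point.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm_Vertical}]
The kernel of $\Gamma_\gamma$ on $N^-(u_0)$ lies in $Y$ and has index at most $(e-1)!$, whereas $\Gamma_\gamma$ induces $S_e$ on $N^+(\gamma)$.
So $Y$ is transitive on the slopes of~$\Af'$.
By Lemma~\ref{lem_Translation} it suffices to find an element of $Y$ that induces a non-trivial translation.

Let $X$ be the $(e-2)$nd derived subgroup of the stabilizer of the $n$-arc $\gamma u_r$.
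This stabilizer induces $S_e$ on $N^+(u_r)$ and subgroups of $S_{e-1}$ on $N^-(u_0)$ and $N^+(\gamma)$.
As $e\leq4$, the group $X$ induces a regular group on $N^+(u_r)$ and is trivial on the other two sets.
In $\Af$ it fixes the point $u_{-2}u_{-1}u_0$.
The lines through this point match the slopes $N^+(u_r)$ equivariantly with the column $N^-(w)$.
So some element of $X\leq Y$ has no fixed point in $N^-(w)$.
In $\Af'$ it fixes every slope and no column, so it is a non-trivial translation.
\end{proof}

The element $y$ fixes $u_r\in N^+(\gamma)$, so it also acts on~$\Af$.
There it fixes the point $u_{-2}u_{-1}u_0$ and all points in the column of $w$, hence all slopes.
So $y$ fixes an $(n+1)$-arc $\gamma u_ru_{r+1}$.
By~\eqref{eq_Extend} it fixes a long forward extension, and hence an $(n+1)$-arc that begins with~$wu_0$.
By~\eqref{eq_Extend} again it fixes a $2$-arc that ends at~$w$.
This is a point of $\Af'$, contrary to Claim~\ref{clm_Vertical}.
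So $r=0$, and the proposition follows from Claim~\ref{clm_Plane}.
\end{proof}

\begin{lem}\label{lem_Infinite}
Every sparse digraph $D$ has infinite vertex stabilizers.
\end{lem}

\begin{proof}
Suppose that they are finite.
Then $d^+=|G_x:G_{xy}|=|G_y:G_{xy}|=d^-$ for an edge~$xy$.
Consider configurations
\begin{equation}\label{eq_Fork}
q\to p\to x\leftarrow p'\leftarrow q',\qquad x\to y,
\end{equation}
where $p\neq p'$, $q,q'\notin N(x)$ and $p,p'\notin N(y)$.
By Lemma~\ref{lem_Vee}, and because all $4$-cycles are alternating, these six vertices induce a tree.
So $G$ is transitive on such configurations.

First let $\lambda=0$.
We apply Proposition~\ref{prop_Plane} to $G$ and~$D$.
Condition (ii) holds by what we just saw.
Stars are induced, so $G_{px}$ is large on $N^+(x)$, and (i) follows from Lemma~\ref{lem_Linked}(b).
The group $G_{qpxp'y}$ fixes the line of slope $y$ through the point $qpx$, and hence a point in the column of~$p'$.
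But it is transitive on this column, a contradiction.

Now let $\lambda=1$ and $e=d-1\geq2$.
Let $D^*$ be the digraph on the edges of $D$ in which $uv\to vw$ whenever $w\notin N(u)$.
Its in- and out-degrees are~$e$.
Condition (i) holds for $G$ and $D^*$ by Lemma~\ref{lem_LambdaOne}, and (ii) is the transitivity on the configurations~\eqref{eq_Fork}.
So $e\leq4$.

Let $t_i\colon x\to y_i\to z_i\to x$, for $1\leq i\leq d$, be the triangles at~$x$.
Put $P_i=\Lambda(y_i,t_i)$ and $Q_i=\Lambda(z_i,t_i)$.
Proposition~\ref{prop_Plane} gives a $G_{t_i}$-invariant plane $\Af_i^-$ whose columns are the sets $Q_j$ with $j\neq i$ and whose slopes are the elements of~$P_i$.
Dually there is a plane $\Af_i^+$ whose columns are the $P_j$ with $j\neq i$ and whose slopes are the elements of~$Q_i$.

\begin{clm}\label{clm_Kernel}
If $g\in G_{t_1}$ is trivial on $\Af_1^-$, then it is trivial on $Q_1$.
\end{clm}

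\begin{proof}[Proof of Claim~\ref{clm_Kernel}]
The element $g$ fixes every $t_i$, and it is trivial on $P_1$, $Q_2$ and~$Q_3$.
In each of $\Af_2^+$ and $\Af_3^+$ it therefore fixes all columns, all slopes and all points of the column~$P_1$.
So it is trivial on both planes, and hence on every~$P_j$.
Thus it is trivial on $\Af_1^+$, and so on the slopes~$Q_1$.
\end{proof}

Let $B$ be the group that $G_{t_1}$ induces on~$\Af_1^-$.
By the claim it acts on the set $\Lambda(x,t_1)\times P_1\times Q_1$ of size~$e^3$.
This action is transitive.
Indeed, add to each vertex of $t_1$ a successor outside~$t_1$.
These three vertices are distinct, and there are no further edges among the six, since $\lambda=1$ and all $4$-cycles are alternating.

Planes of order at most $4$ are Desarguesian.
Write $e=\ell^f$ with $\ell$ prime.
As $B$ fixes a parallel class, $|B|$ divides $e^3(e-1)^2f$.
The kernel of $B$ on the slopes is a point-transitive group of dilatations, so it contains all $e^2$ translations.
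They induce on $Q_1$ a normal $\ell$-subgroup of $S_e$, which has order at most~$e$.
So the translations that are trivial on $Q_1$ form a non-trivial normal subgroup of~$B$.
By Lemma~\ref{lem_Translation}, its elements that fix all columns form a non-trivial normal subgroup~$Z$.
On a column $Z$ induces a non-trivial normal subgroup of $S_e$, so $|Z|=e$.

Now $Z$ is trivial on $\Lambda(x,t_1)\times P_1\times Q_1$.
Hence $e^3$ divides $e^2(e-1)^2f$.
For $e=2,3,4$ this number is $4$, $36$, $288$, a contradiction in each case.
\end{proof}

\begin{lem}\label{lem_Paths}
In a sparse digraph $D$ with one end, some isomorphism between finite induced paths does not extend to an automorphism.
\end{lem}

\begin{proof}
Suppose that they all extend.
Let $y,y'$ be distinct successors of a vertex~$v$.
By the definition of sparseness, $v$ has a predecessor $z$ adjacent to neither.
Since $D$ is infinite, locally finite and edge-transitive, $zv$ lies on a geodesic double ray.
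So there is a geodesic ray $vzz_2z_3\dots$.
Neither $y$ nor $y'$ is adjacent to $z_2$, as all $4$-cycles are alternating, or to any later vertex.
Delete $y$, $y'$ and all their neighbors except~$v$.
The component of $v$ is infinite, so it contains all but finitely many vertices of~$D$.
For a vertex $a$ in this component, a shortest $a$--$v$ path in it extends to induced paths ending at $y$ and at~$y'$.
So some element of $G_{av}$ maps $y$ to~$y'$.
Together with the dual argument, this gives a number $R$ such that $G_{av}$ is transitive on $N^+(v)$ and on $N^-(v)$ whenever $a$ and $v$ have distance more than~$R$.

Fix $a$, and let $X$ be the infinite component that remains after deleting the ball of radius $R$ around~$a$.
It is cofinite and $G_a$-invariant, and the orbits of $G_a$ are finite.
The quotient of $X$ by $G_a$ is infinite and connected, with in- and out-degrees at most~$1$.
So there is a map $h\colon X\to\mathbb Z$ with finite fibers that increases by $1$ along each edge.
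As $D$ has one end, $h$ is bounded on one side, say from below.

There is no directed cycle in~$X$.
By vertex-transitivity there is none in~$D$.
So by passing repeatedly to a predecessor we obtain a ray.
It has a tail in $X$, along which $h$ tends to $-\infty$, a contradiction.
\end{proof}

\section{Two families of examples}

The first family shows that the number six is optimal.
Its vertex stabilizer is one of the groups studied in~\cite{MN}.

\begin{prop}\label{prop_Five}
There are infinitely many finite connected $5$-CH digraphs that are not $6$-CH.
\end{prop}

\begin{proof}
Let $P$ be generated by involutions $a_1,a_2,a_3,a_4$ that commute with each other, except that $(a_1a_4)^2=a_2a_3$.
It is the direct product of the dihedral group $\langle a_1,a_4\rangle$ of order $8$ with $\langle a_2\rangle$.
The subgroups $\langle a_1,a_2,a_3\rangle$ and $\langle a_2,a_3,a_4\rangle$ are elementary abelian of index~$2$.
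The HNN extension
$$\Gamma=\langle P,g\mid g^{-1}a_ig=a_{i+1}\text{ for }i=1,2,3\rangle$$
acts on its Bass--Serre tree $T$, which has in- and out-degree~$2$, see~\cite{Serre}.
Let $v_0$ be the vertex with stabilizer $P$ for which $v_0\to v_0^g$.
For $i\in\mathbb Z$ put $v_i=v_0^{g^i}$ and $a_i=g^{1-i}a_1g^{i-1}$.
Then $a_j$ fixes $v_{j-4},\dots,v_{j-1}$ and moves $v_{j-5}$ and~$v_j$.
So $\Gamma$ is transitive on the $4$-arcs.

Put $w_i=v_i^{a_6}$, so that $v_0\to v_1\to v_2\leftarrow w_1\leftarrow w_0$ is a path.
The element $a_3$ fixes its first four vertices.
It moves $w_0$, because $a_6a_3a_6=a_3a_4a_5$ moves~$v_0$.
So $\Gamma$ is transitive on the paths with this orientation.
Similarly $a_4$ fixes $v_0,v_1,v_2,v_1^{a_1}$ and moves $v_2^{a_1}$, because $a_1a_4a_1=a_2a_3a_4$ moves~$v_2$.
So $\Gamma$ is also transitive on the paths with the reverse orientation.

It follows that every isomorphism between subtrees on at most five vertices extends to an element of~$\Gamma$.
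Indeed, suppose that a leaf is one of two successors, or one of two predecessors, of its neighbor in the subtree.
Then its image is forced, and we may delete it.
A subtree on at most five vertices without such a leaf is a directed path or has one of the two orientations above.

The group $\Gamma$ is virtually free and hence residually finite.
Given $\ell\geq5$, choose a normal subgroup $N$ of finite index that contains none of the finitely many non-trivial elements moving $v_0$ by distance at most~$\ell$.
Then $T/N$ is a finite digraph of girth greater than~$\ell$ on which $\Gamma$ acts.
Its connected subdigraphs on at most five vertices are trees and lift to $T$, so it is $5$-CH.
If it were $6$-CH it would be sparse, contrary to Lemma~\ref{lem_Infinite}.
\end{proof}

The second family shows that an additional hypothesis is needed in the presence of an end.
It consists of homology covers, which resemble lamplighter graphs.

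\begin{prop}\label{prop_OneEnd}
For every $k$ there is a connected locally finite $k$-CH digraph with one end that is not C-homogeneous.
\end{prop}

\begin{proof}
We may assume that $k\geq6$.
Let $D_0$ be the connected digraph whose blocks are alternating cycles of length $2k$ and in which each vertex lies in two blocks, as a source of one and a sink of the other.
This digraph, called $DL(C_{2k})$, is C-homogeneous~\cite{GM}.
Fix a vertex $o$ of $D_0$, and write $+$ for symmetric difference.
The vertices of $D$ are the pairs $(v,c)$, where $c$ is a finite set of edges of $D_0$ whose set of odd-degree vertices is $\{o\}+\{v\}$.
For each edge $vw$ of $D_0$ let $(v,c)\to(w,c+\{vw\})$.
Each such $c$ is the set of edges used an odd number of times by some $o$--$v$ walk.
So $D$ is a connected cover of~$D_0$.

Each automorphism $\alpha$ of $D_0$ has the lifts $(v,c)\mapsto(v^\alpha,c^\alpha+c_0)$, where $c_0$ is any finite edge set with odd-degree vertices $\{o\}+\{o^\alpha\}$.
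They can send a given vertex over $v$ to any vertex over~$v^\alpha$.
As $D_0$ has girth $2k$, a connected induced subdigraph of $D$ on at most $k$ vertices projects isomorphically onto an induced subtree.
An isomorphism between two of them therefore descends to $D_0$ and extends there.
The lift that is correct on one vertex extends the original isomorphism.
So $D$ is $k$-CH, and it is sparse.

For an edge $f$ of $D_0$ let $X_f$ be the set of vertices $(v,c)$ with $f\in c$.
It is connected in $D$, because $D_0-f$ is connected.
Moreover $X_f$ meets $X_{f'}$ whenever $f$ and $f'$ lie in different blocks.
Given a finite set $S$ of vertices of $D$, take the union of the $X_f$ over all edges $f$ that occur in no element of~$S$.
It is connected and cofinite, and it avoids~$S$.
So $D$ has one end.
By Lemma~\ref{lem_Paths} it is not C-homogeneous.
\end{proof}

\section{The main theorem}

We now combine the results of Sections~\ref{sec_NonInd} to~\ref{sec_Sparse}.

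\begin{thm}\label{thm_Main}
For a connected locally finite digraph $D$ with at most one end, the following are equivalent.
\begin{enumerate}[{\em (a)}]
\item $D$ is C-homogeneous.
\item $D$ is $6$-CH and its vertex stabilizers are finite.
\item $D$ is $6$-CH and all isomorphisms between finite induced paths of $D$ extend to automorphisms.
\item $D$ is a single vertex or is isomorphic to one of the following:
\begin{enumerate}[{\em (i)}]
\item $C_m[\bar K_n]$ with integers $m\geq3$ and $n\geq1$;
\item $H[\bar K_n]$ with $n\geq1$;
\item $Y_k$ with $k\geq4$;
\item $L(\Gamma,a,b)$, where $\Gamma$ is a group with more than $12$ elements generated by elements $a$ and $b$ of orders $2$ and~$3$.
\end{enumerate}
\end{enumerate}
In particular, every finite $6$-CH digraph is C-homogeneous.
Here $6$ cannot be replaced by~$5$.
If $D$ has one end, then for no $k$ does $k$-CH alone imply~{\em (a)}.
\end{thm}

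\begin{proof}
The digraphs in (i)--(iii) are finite, and they are shown to be C-homogeneous in the proof of the main theorem of~\cite{Ham}.
Together with Lemma~\ref{lem_L}, this shows that (d) implies (a) and~(b).
Clearly (a) implies~(c).

Assume (b) or (c), and let $D$ have an edge.
If it has a transitive triangle, Lemma~\ref{lem_H} gives~(ii).
Otherwise Section~\ref{sec_Ind} applies.
The digraph $D$ is not sparse: this follows from Lemma~\ref{lem_Infinite} if (b) holds or $D$ is finite, and from Lemma~\ref{lem_Paths} in the remaining case.
If $\lambda=0$, Lemma~\ref{lem_NoTriangle} gives (i), since a vertex-transitive tree with a directed edge and $C_\infty[\bar K_n]$ both have more than one end.
If $\lambda>0$, then by Lemmas~\ref{lem_Lambda} and~\ref{lem_LambdaOne} we have $\lambda=d$, or $\lambda=d-1\geq2$, or $\lambda=1$ and $d=2$.
Lemmas~\ref{lem_Lambda}, \ref{lem_Y} and~\ref{lem_L} give (i), (iii) and (iv), respectively.

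A digraph is $k$-CH, or C-homogeneous, precisely if its components are isomorphic and have that property.
So the statement on finite digraphs does not need connectedness.
The last two assertions are Propositions~\ref{prop_Five} and~\ref{prop_OneEnd}.
\end{proof}

The digraph $Y_3$ belongs to family (iv), with $|\Gamma|=18$.

\begin{rem}\label{rem_Quotients}
In~\cite{Ham,HamCount} the last family is given as the quotients of $T(2)$ by $\Aut(T(2))$-invariant equivalence relations.
Taken literally, that family is too large, and one has to restrict to the orbits of normal subgroups as in~(iv).

For an example, let $a\colon z\mapsto-z$ and $b\colon z\mapsto1/(1-z)$ act on the projective line over~$\mathbb F_7$.
Their product has order $8$, so they generate the $3$-transitive group $PGL_2(7)$.
The pair $(\infty,0)$ is fixed by $a$ and mapped to $(0,1)$ by~$b$.
Hence the fibers of the map $\langle a\rangle g\mapsto(\infty,0)^g$ form an invariant equivalence relation on the vertices of~$T(2)$.
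The quotient is the digraph on the $56$ ordered pairs of distinct points in which $(i,j)\to(j,k)$ for $k\neq i$.
It has no transitive triangle, and $\lambda=1$ and $d=6$.
It contains directed $4$-cycles, so by Lemma~\ref{lem_LambdaOne} it is not C-homogeneous.
\end{rem}

\end{document}
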